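\documentclass[10pt]{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Protter's inequality]{On Protter's inequality:\\ sharp constant and optimal shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35P15, 49Q10, 52A40}
\keywords{Convex sets, principal frequency, torsional rigidity, inradius, diameter.}

\begin{abstract}
We find, in every dimension, the best constant in Protter's lower bound for the first Dirichlet eigenvalue of a convex set in terms of its inradius and diameter. When the diameter is large compared to the inradius, we also identify the optimal set: it is a symmetric slice of a ball, and the same set maximizes the torsional rigidity. The main tool is a sharp estimate on the position of the barycenter of the squared eigenfunction.
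\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{8cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Principal frequency and inradius}
Let $N\ge 2$ and let $\Omega\subset\R^N$ be a non-empty open bounded set. Its {\it principal frequency} is the number
\[
\lambda(\Omega)=\min_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{\displaystyle\int_\Omega|\nabla u|^2\,dx}{\displaystyle\int_\Omega u^2\,dx}.
\]
If $\Omega$ is convex, the size of $\lambda(\Omega)$ is governed by the {\it inradius} $R_\Omega$. Indeed, $\lambda(\Omega)$ does not exceed the principal frequency of an inscribed ball, while the {\it Hersch--Protter inequality} \cite{He,Pr} gives
\begin{equation}\label{HP}
\lambda(\Omega)\ge\frac{\pi^2}{4\,R_\Omega^2}.
\end{equation}
The right-hand side is the bottom of the spectrum of an infinite slab of inradius $R_\Omega$. Thus \eqref{HP} accounts for the oscillation in one direction only, and disregards the other $N-1$.

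\subsection{The role of the diameter}
In a bounded set the remaining directions must contribute, and Protter's paper \cite{Pr} already contains a correction depending on the diameter $D_\Omega$. It has the form
\begin{equation}\label{Protter}
\lambda(\Omega)\ge\frac{\pi^2}{4\,R_\Omega^2}+\frac{C_N}{D_\Omega^2},
\end{equation}
with $C_N=(N-1)\,\pi^2/4$. This was improved in the plane by M\'endez-Hern\'andez \cite{MH}, through a comparison with rectangles, and the subject has recently been taken up by Della Pietra \cite{DP}. We refer to \cite{AGS} for the place of \eqref{Protter} among the quantitative inequalities for convex sets.

To our knowledge, the best value provided by the existing methods is
\begin{equation}\label{known}
C_N=(N-1)\,\pi^2.
\end{equation}
It results from combining the gradient estimate of Payne and Stakgold \cite{PS} with the strong log-concavity of the first eigenfunction, due to Andrews and Clutterbuck \cite{AC}.\footnote{By \cite{AC}, one has $-\nabla^2\log u\ge(\pi/D_\Omega)^2\,\mathrm{Id}$. Hence $|\nabla u|^2+k^2u^2$ is non-decreasing along the gradient lines of $u$, where $k^2=\lambda(\Omega)-(N-1)\,\pi^2/D_\Omega^2$, and this leads to $k\,R_\Omega\ge\pi/2$. We will not use this fact.} Long rectangles show that \eqref{known} is optimal for $N=2$.

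Two questions arise. The first is to find the best constant in \eqref{Protter} for $N\ge3$. The second, which makes sense in the plane as well, is to find the convex set with the lowest principal frequency when both the inradius and the diameter are prescribed.

\subsection{Main results}
We answer the first question completely, and the second one for all sufficiently large values of $D_\Omega/R_\Omega$. We write
\[
j=j_{\frac{N-3}{2},1}
\]
for the first positive zero of the Bessel function $J_{(N-3)/2}$. Thus $j^2$ is the principal frequency of the unit ball of $\R^{N-1}$.

\begin{theorem}[Sharp constant]\label{thm:constant}
For every open bounded convex set $\Omega\subset\R^N$, we have
\begin{equation}\label{sharp}
\lambda(\Omega)>\frac{\pi^2}{4\,R_\Omega^2}+\frac{4\,j^2}{D_\Omega^2}.
\end{equation}
The constant $4\,j^2$ cannot be replaced by a larger one.
\end{theorem}

The result on optimal shapes holds for the whole family of Poincar\'e--Sobolev constants
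\[
\lambda_{2,q}(\Omega)=\min\left\{\int_\Omega|\nabla u|^2\,dx\,:\,u\in H^1_0(\Omega),\ \|u\|_{L^q(\Omega)}=1\right\},\qquad 1\le q\le2.
\]
Here $\lambda_{2,2}=\lambda$, while $1/\lambda_{2,1}$ is the {\it torsional rigidity}. For $D\ge2R>0$ we consider the {\it symmetric slice}
\[
S_{R,D}=\left\{x\in\R^N\,:\,|x|<\frac D2,\ |x_N|<R\right\},
\]
which has inradius $R$ and diameter $D$.

\begin{theorem}[Optimal shape]\label{thm:shape}
Let $1\le q\le2$. There exists $K=K(N,q)$ such that every open bounded convex set $\Omega\subset\R^N$ with $D_\Omega\ge K\,R_\Omega$ satisfies
\[
\lambda_{2,q}(\Omega)\ge\lambda_{2,q}(S_{R_\Omega,D_\Omega}).
\]
Equality holds if and only if $\Omega$ coincides with $S_{R_\Omega,D_\Omega}$, up to a rigid motion.
\end{theorem}

Theorem \ref{thm:constant} and the case $q=2$ of Theorem \ref{thm:shape} rest on a more precise statement, in which the remainder in \eqref{HP} is the principal frequency of a section. Let $u$ be the positive first eigenfunction of $\Omega$, with unit $L^2$ norm, and let
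\[
b_\Omega=\int_\Omega x\,u(x)^2\,dx.
\]
For a unit vector $e$, we set
\[
\delta_e(\Omega)=\sup_{x\in\Omega}\,\langle x-b_\Omega,e\rangle,\qquad
\mu_e(\Omega)=\inf_H\lambda(\Omega\cap H).
\]
The infimum is taken over the hyperplanes $H$ which are orthogonal to $e$ and meet $\Omega$, and $\lambda(\Omega\cap H)$ is computed in dimension $N-1$.

\begin{theorem}[Barycenter and sections]\label{thm:sections}
Let $\Omega\subset\R^N$ be an open bounded convex set. For every unit vector $e$, we have
\begin{equation}\label{bary}
\lambda(\Omega)\ge\frac{\pi^2}{4\,\delta_e(\Omega)^2}+\mu_e(\Omega),
\end{equation}
with equality if and only if $\Omega$ is a right cylinder with axis parallel to $e$. Moreover, there is a direction $e$ with $\delta_e(\Omega)\le R_\Omega$, and for this direction
\begin{equation}\label{sections}
\lambda(\Omega)\ge\frac{\pi^2}{4\,R_\Omega^2}+\mu_e(\Omega).
\end{equation}
\end{theorem}

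\begin{remark}[Comparison with earlier results]
For $N=2$ we have $4j^2=\pi^2$, which agrees with \eqref{known}. Thus we claim no novelty for the planar case of Theorem \ref{thm:constant}, apart from its proof. For $N\ge3$ we have $4j^2>(N-1)\,\pi^2$, since the unit ball of $\R^{N-1}$ is strictly contained in $(-1,1)^{N-1}$. For instance, in $\R^3$ the constant goes from $19.73\ldots$ to $23.13\ldots$ As $N\to\infty$ we have $4j^2\sim N^2$, so that the sharp constant is quadratic in the dimension, while \eqref{known} is linear.

The closest antecedent of Theorem \ref{thm:shape} that we know of concerns the area. Delyon, Henrot and Privat \cite{DHP} proved that $S_{R,D}$ has the largest area among planar convex sets with inradius $R$ and diameter $D$, provided that $D/R$ exceeds a threshold close to $2.39$.
\end{remark}

\begin{remark}[About the proofs]
A standard way to obtain \eqref{HP} is to evaluate the one-dimensional eigenfunction at the distance from $\partial\Omega$ and to use the result as a comparison function, see \cite{Ka} and \cite{BM}. We also compare with a sine, but we evaluate it at the distance from a single supporting hyperplane. The function to be compared with it is the $L^2$ norm of $u$ on the parallel sections. The differential inequality satisfied by this norm goes back to Carleman \cite{Ca}.

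The main observation is that this comparison controls the {\it mean} distance from the hyperplane, with respect to the measure $u^2\,dx$. The mean is linear, so all directions give information on the same point $b_\Omega$, and we are free to choose the most favorable one.

For Theorem \ref{thm:shape}, we first show that a competitor has almost the same width as the slice. We then deform it so that it fits into a slab, and prove that the deformation lowers the energy by more than it costs in terms of the diameter.
\end{remark}

\begin{remark}[The restriction on $D_\Omega/R_\Omega$]
We do not determine the best value of $K$, nor the optimal sets for $D_\Omega<K\,R_\Omega$. Some restriction is to be expected: by \cite{DHP}, slices which are close to a disk do not maximize the area.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects the notation and three preparatory lemmas. Theorems \ref{thm:sections} and \ref{thm:constant} are proved in Section \ref{sec:constant}, and Theorem \ref{thm:shape} in Section \ref{sec:shape}. In Section \ref{sec:further} we obtain sharp bounds where the diameter is replaced by other geometric quantities. A one-dimensional inequality and an asymptotic estimate for slices are postponed to Appendix \ref{sec:appendix}.

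\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We set $n=N-1$ and write the points of $\R^N$ as $x=(y,t)\in\R^n\times\R$. The direction of $t$ is called {\it vertical}. We denote by $B'_r$ the ball of $\R^n$ with radius $r$ centered at the origin, and by $\omega_n$ the measure of $B'_1$. The symbol $|E|$ stands for the Lebesgue measure in the appropriate dimension. Functions in $H^1_0(\Omega)$ are extended by zero outside $\Omega$.

The quantity $\lambda_{2,q}$ is non-increasing with respect to inclusion, and
\begin{equation}\label{scaling}
\lambda_{2,q}(\tau\,\Omega)=\tau^{-\gamma}\,\lambda_{2,q}(\Omega)\quad\mbox{ for }\tau>0,\qquad\mbox{ where }\gamma=2+N\,\frac{2-q}{q}.
\end{equation}
It has a non-negative extremal. Such a function is superharmonic, and hence positive when $\Omega$ is connected.

Let $\Omega\subset\R^N$ be open, bounded and convex. We call $G\subset\R^n$ its vertical projection, and $h(y)$ the length of its vertical chord over $y\in G$. The function $h$ is positive and concave on $G$. The {\it Steiner symmetral} of $\Omega$ is the convex set
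\[
\Omega^*=\left\{(y,t)\,:\,y\in G,\ |t|<\frac{h(y)}{2}\right\}.
\]
Replacing each horizontal section of $\Omega^*$ by the centered open ball of $\R^n$ with the same measure, we get the {\it Schwarz symmetral} $\Omega^{**}$, which is again open and convex. We will use the classical facts
\begin{equation}\label{symm}
|\Omega^{**}|=|\Omega|,\qquad D_{\Omega^*}\le D_\Omega,\qquad\lambda_{2,q}(\Omega^{**})\le\lambda_{2,q}(\Omega^*)\le\lambda_{2,q}(\Omega),
\end{equation}
for which we refer to \cite{Ba,Sc}.

\subsection{Width and inradius}
The {\it width} $w_A$ of an open bounded convex set $A\subset\R^m$ is the least thickness of a slab containing $A$. It satisfies
\begin{equation}\label{stein}
2\,R_A\le w_A\le(m+1)\,R_A,
\end{equation}
the second inequality being a weak form of Steinhagen's theorem \cite{St}. When the first inequality is strict, the longest chords in the direction of the width lie over a thin set. The next lemma quantifies this.

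\begin{lemma}\label{lm:thin}
Let $\Omega\subset\R^N$ be an open bounded convex set with $R_\Omega=1$ and width $w=2+2\eta$, where $\eta>0$. Suppose that $\Omega\subset\R^n\times(0,w)$. Then for every $s\ge\eta$ the set
\[
A_s=\{y\in G\,:\,h(y)>w-s\}
\]
is non-empty, open and convex, and $R_{A_s}\le4s/\eta$.
\end{lemma}
\begin{proof}
The support function of the open convex set $\Omega-\Omega$ is at least $w$ on the unit sphere. Thus $\Omega-\Omega$ contains the centered open ball of radius $w$, and in particular $\sup_Gh=w$. Since $h$ is concave, $A_s$ is non-empty, open and convex for every $s>0$.

A subinterval of $(0,w)$ longer than $w-\eta/2$ contains $(\eta/2,w-\eta/2)$. Therefore
\[
A_{\eta/2}\times\left(\frac\eta2,\,w-\frac\eta2\right)\subset\Omega.
\]
The second factor has length $2+\eta>2$, while $R_\Omega=1$. It follows that $R_{A_{\eta/2}}\le1$.

We now fix $y_0\in A_{\eta/4}$ and set $\theta=\eta/(4s)\in(0,1)$. For $y\in A_s$, concavity gives
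\[
h\big((1-\theta)\,y_0+\theta\,y\big)>w-(1-\theta)\,\frac\eta4-\theta\,s>w-\frac\eta2.
\]
Hence $(1-\theta)\,y_0+\theta\,A_s\subset A_{\eta/2}$, and so $\theta\,R_{A_s}\le1$.
\end{proof}

\subsection{Sets contained in a slab}
Among sets whose width is twice their inradius, the optimality of slices follows from symmetrization.

\begin{lemma}\label{lm:slab}
Let $1\le q\le2$ and $D\ge2$. Let $\Omega\subset\R^n\times(-1,1)$ be an open convex set with $D_\Omega\le D$. Then
\[
\lambda_{2,q}(\Omega)\ge\lambda_{2,q}(S_{1,D}),
\]
and equality holds only if $\Omega$ is a translate of $S_{1,D}$.
\end{lemma}
\begin{proof}
If $y$ and $y'$ belong to the section of $\Omega^*$ at height $t$, then $|t|<1$ and both $(y,t)$ and $(y',-t)$ belong to $\Omega^*$. By \eqref{symm}, this section has diameter at most $\sqrt{D^2-4t^2}$. By the isodiametric inequality in $\R^n$, its measure does not exceed that of the ball with radius $\sqrt{D^2/4-t^2}$. This shows that $\Omega^{**}\subset S_{1,D}$, and the inequality follows from \eqref{symm}.

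Suppose that equality holds. A non-negative extremal for $\Omega^{**}$ is then an extremal for $S_{1,D}$, so it is positive almost everywhere in $S_{1,D}$. Hence $|\Omega|=|\Omega^{**}|=|S_{1,D}|$. On the other hand, the assumptions on $\Omega$ give $(\Omega-\Omega)/2\subset S_{1,D}$. By the Brunn--Minkowski inequality,
\[
|\Omega|\le\left|\frac{\Omega-\Omega}{2}\right|\le|S_{1,D}|=|\Omega|.
\]
By the equality case of that inequality (see \cite[Theorem 7.1.1]{Sc}), $-\Omega$ is a translate of $\Omega$. Thus $\Omega$ is a translate of $(\Omega-\Omega)/2$. The latter is an open convex subset of $S_{1,D}$ with full measure, so it equals $S_{1,D}$.
\end{proof}

We will also need an estimate involving only the vertical derivative. We set
\[
c_q=\lambda_{2,q}\big((-1,1)\big),
\]
so that $c_2=\pi^2/4$.

\begin{lemma}\label{lm:fibers}
Let $1\le q\le2$ and $\ell\ge1$. Let $\Omega\subset\R^N$ be an open bounded convex set with $h\le2\ell$. For every $u\in H^1_0(\Omega)$ and every measurable set $E\subset G$ with positive measure, we have
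\[
c_q\left(\int_{E\times\R}|u|^q\,dx\right)^\frac2q\le\ell^3\,|E|^\frac{2-q}{q}\int_{E\times\R}|\partial_tu|^2\,dx.
\]
\end{lemma}
\begin{proof}
By density, we can take $u\in C^\infty_0(\Omega)$. The definition of $c_q$ and a scaling give, for every $y$,
\[
\int_\R|u(y,t)|^q\,dt\le\left(\frac{\ell^{1+\frac2q}}{c_q}\int_\R|\partial_tu(y,t)|^2\,dt\right)^\frac q2.
\]
We integrate over $E$, apply H\"older's inequality, and use that $1+2/q\le3$.
\end{proof}

\section{Sharp constant}\label{sec:constant}

We begin by reducing the eigenvalue equation to a differential inequality in one variable.

\begin{lemma}\label{lm:marginal}
Let $\Omega\subset\R^N$ be an open bounded convex set, whose projection on the vertical axis is $(0,\ell)$. Let $e$ be a vertical unit vector and let $u$ be the positive first eigenfunction, with unit $L^2$ norm. Then the function
\[
f(t)=\left(\int_{\R^n}u(y,t)^2\,dy\right)^\frac12
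\]
belongs to $H^1_0((0,\ell))$ and is positive in $(0,\ell)$. Moreover, we have $\lambda(\Omega)>\mu_e(\Omega)$ and
\[
f''+\big(\lambda(\Omega)-\mu_e(\Omega)\big)\,f\ge0\qquad\mbox{ in }(0,\ell),
\]
in the sense of distributions.
\end{lemma}
\begin{proof}
We write $\lambda=\lambda(\Omega)$ and $\mu=\mu_e(\Omega)$. The map $U(t)=u(\cdot,t)$ belongs to $H^1(\R;L^2(\R^n))$ and vanishes outside $(0,\ell)$. Hence $f=\|U\|_{L^2(\R^n)}$ belongs to $H^1_0((0,\ell))$, and for almost every $t$
\begin{equation}\label{fprime}
f\,f'=\int_{\R^n}u\,\partial_tu\,dy,\qquad|f'|\le\|U'\|_{L^2(\R^n)}.
\end{equation}
Since $u$ is continuous and positive in $\Omega$, the function $f$ is locally bounded away from zero in $(0,\ell)$.

By approximating $u$ with functions in $C^\infty_0(\Omega)$, we see that for almost every $t\in(0,\ell)$ the function $U(t)$ belongs to the space $H^1_0$ of the section of $\Omega$ at height $t$. The definition of $\mu$ and \eqref{fprime} then yield
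\begin{equation}\label{slicewise}
\int_{\R^n}|\nabla u(y,t)|^2\,dy\ge\|U'(t)\|^2_{L^2(\R^n)}+\mu\,f(t)^2\ge f'(t)^2+\mu\,f(t)^2.
\end{equation}
An integration in $t$ gives $\lambda-\mu\ge\int_0^\ell|f'|^2\,dt>0$.

For $\varphi\in C^\infty_0((0,\ell))$, we test the equation $-\Delta u=\lambda\,u$ with $\varphi(t)\,u(y,t)$. By \eqref{fprime}, this gives
\[
\int_0^\ell\varphi\left(\int_{\R^n}|\nabla u|^2\,dy\right)dt+\int_0^\ell\varphi'\,f\,f'\,dt=\lambda\int_0^\ell\varphi\,f^2\,dt.
\]
As $f\,f'\in L^2((0,\ell))$, the identity extends by density to every $\varphi\in H^1_0((0,\ell))$. If in addition $\varphi\ge0$, from \eqref{slicewise} we get
\[
\int_0^\ell f'\,(\varphi\,f)'\,dt\le(\lambda-\mu)\int_0^\ell\varphi\,f^2\,dt.
\]
It remains to choose $\varphi=\psi/f$, with $\psi\in C^\infty_0((0,\ell))$ non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
There are three statements to be proved.
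\vskip.2cm\noindent
{\bf 1. The inequality.} After a rigid motion, we can suppose that $e=(0,\dots,0,-1)$ and that the projection of $\Omega$ on the vertical axis is $(0,\ell)$. With the notation of Lemma \ref{lm:marginal}, we have
\[
\int_0^\ell f^2\,dt=1\qquad\mbox{ and }\qquad\delta_e(\Omega)=\int_0^\ell t\,f(t)^2\,dt.
\]
By Lemma \ref{lm:marginal}, we can apply Lemma \ref{lm:mean} with $k=\sqrt{\lambda(\Omega)-\mu_e(\Omega)}$. We obtain $\delta_e(\Omega)\ge\pi/(2k)$, which is \eqref{bary}.
\vskip.2cm\noindent
{\bf 2. Equality cases.} If $\Omega=\omega\times(0,\ell)$, separation of variables gives $\delta_e(\Omega)=\ell/2$ and $\lambda(\Omega)=\pi^2/\ell^2+\lambda(\omega)$. Thus equality holds in \eqref{bary}.

Conversely, suppose that equality holds. By Lemma \ref{lm:mean}, we have $\ell=\pi/k$ and $f$ is a multiple of $\sin(kt)$. In particular,
\[
\int_0^\ell|f'|^2\,dt=k^2=\lambda(\Omega)-\mu_e(\Omega).
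\]
Hence both inequalities in \eqref{slicewise} are equalities, for almost every $t$. By \eqref{fprime}, it follows that
\[
\left\|\left(\frac Uf\right)'\right\|^2_{L^2(\R^n)}=\frac{\|U'\|^2_{L^2(\R^n)}-|f'|^2}{f^2}=0\qquad\mbox{ a.\,e. in }(0,\ell).
\]
Thus $u(y,t)=f(t)\,\psi(y)$ almost everywhere, for some function $\psi$. Consequently, almost every horizontal section of $\Omega$ agrees with $\{\psi>0\}$ up to a null set. Let $\omega$ be one of these sections. The open convex sets $\Omega$ and $\omega\times(0,\ell)$ differ by a null set, and so they coincide.
\vskip.2cm\noindent
{\bf 3. Choice of the direction.} By convexity, $b_\Omega\in\Omega$. Let $p\in\partial\Omega$ be a point closest to $b_\Omega$, and set
\[
d=|p-b_\Omega|,\qquad e=\frac{p-b_\Omega}{d}.
\]
The open ball with center $b_\Omega$ and radius $d$ is contained in $\Omega$, so $d\le R_\Omega$. A hyperplane supporting $\Omega$ at $p$ supports this ball as well, and therefore it is orthogonal to $e$. Hence $\delta_e(\Omega)=d\le R_\Omega$, and \eqref{sections} follows from \eqref{bary}.
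\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
The Faber--Krahn inequality in $\R^n$ states that
\begin{equation}\label{FK}
\lambda(\omega)\ge j^2\left(\frac{\omega_n}{|\omega|}\right)^\frac2n\qquad\mbox{ for every open bounded set }\omega\subset\R^n.
\end{equation}
Together with the isodiametric inequality, it gives $\lambda(\omega)\ge4j^2/D_\omega^2$. Therefore $\mu_e(\Omega)\ge4j^2/D_\Omega^2$ for every $e$. Choosing $e$ with $\delta_e(\Omega)\le R_\Omega$, we find
\[
\lambda(\Omega)\ge\frac{\pi^2}{4\,\delta_e(\Omega)^2}+\mu_e(\Omega)\ge\frac{\pi^2}{4\,R_\Omega^2}+\frac{4\,j^2}{D_\Omega^2}.
\]
The first inequality is strict, unless $\Omega$ is a right cylinder with axis parallel to $e$. In that case its base $\omega$ satisfies $D_\omega<D_\Omega$, and the second inequality is strict. This proves \eqref{sharp}.

As for the optimality, we consider the flat cylinders
\begin{equation}\label{cylinders}
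Z_L=B'_L\times(-1,1),\qquad L\ge1.
\end{equation}
They have inradius $1$, diameter $2\sqrt{L^2+1}$ and principal frequency $\pi^2/4+j^2/L^2$. Thus
\[
\lim_{L\to+\infty}D_{Z_L}^2\left(\lambda(Z_L)-\frac{\pi^2}{4\,R_{Z_L}^2}\right)=4\,j^2.\qedhere
\]
\end{proof}

\section{Optimal shape}\label{sec:shape}

In view of Lemma \ref{lm:slab}, we have to rule out the sets whose width exceeds twice their inradius. Symmetrization alone cannot do this, since it may increase the inradius.

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By scaling, we only consider sets with inradius $1$. If such a set has width $2$, both the inequality and the equality case follow from Lemma \ref{lm:slab}. It is thus enough to exclude the existence of a sequence of open bounded convex sets $\Omega_i$ such that
\[
R_{\Omega_i}=1,\qquad w_{\Omega_i}>2,\qquad D_{\Omega_i}\to+\infty,\qquad\lambda_{2,q}(\Omega_i)\le\lambda_{2,q}(S_{1,D_{\Omega_i}}).
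\]
Suppose that there is one. We drop the index $i$ and write
\[
D=D_\Omega,\qquad w=w_\Omega=2+2\eta,\qquad\Lambda=c_q\,|B'_{D/2}|^{-\frac{2-q}{q}}.
\]
All limits and symbols $o(\cdot)$ refer to $i\to\infty$, and $C$ denotes positive constants depending on $N$ and $q$ only. We choose coordinates so that $\Omega\subset\R^n\times(0,w)$. By \eqref{stein} and the isodiametric inequality, we have
\begin{equation}\label{apriori}
w\le N+1\qquad\mbox{ and }\qquad|G|\le|B'_{D/2}|.
\end{equation}
By \eqref{symm} and Lemma \ref{lm:asymptotics}, we also have
\begin{equation}\label{upper}
\lambda_{2,q}(\Omega^*)\le\lambda_{2,q}(\Omega)\le\lambda_{2,q}(S_{1,D})\le(1+o(1))\,\Lambda.
\end{equation}
We reach a contradiction in four steps.
\vskip.2cm\noindent
{\bf 1. The width tends to $2$.} Lemma \ref{lm:thin} with $s=w$ gives $R_G\le4w/\eta$. Since $w$ is bounded, in order to prove that $\eta\to0$ it suffices to show that $R_G\to+\infty$.

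Let $q=2$, so that $\Lambda=\pi^2/4$. By \eqref{sections} and \eqref{upper}, there are hyperplanes $H$ with $\lambda(\Omega\cap H)\to0$. By \eqref{HP} in dimension $n$, which is an identity when $n=1$, the section $\Omega\cap H$ contains an $n$-dimensional ball of radius $L\to+\infty$. Let $\vartheta\in[0,\pi/2]$ be the angle between $H$ and the horizontal hyperplanes. The vertical extent of the ball is $2L\sin\vartheta\le w$, and its projection contains a ball of $\R^n$ with radius $L\cos\vartheta$. Hence
\[
R_G\ge\sqrt{L^2-\frac{w^2}{4}}\to+\infty.
\]

Let now $q<2$. We apply Lemma \ref{lm:fibers} to an extremal for $\Omega$, with $E=G$ and $\ell=w/2$. By \eqref{apriori} and \eqref{upper}, we get $|G|\ge D^n/C$ for large $i$. On the other hand, $G$ lies in a box with one side $w_G$ and $n-1$ sides $D$. Thus $|G|\le N\,R_G\,D^{n-1}$ by \eqref{stein}, and again $R_G\to+\infty$.

From now on, we can assume that $\eta\le1/2$.
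\vskip.2cm\noindent
{\bf 2. Distribution of the energy.} By Lemma \ref{lm:thin} and \eqref{stein}, the set
\[
A_{4\eta}=\{y\in G\,:\,h(y)>2-2\eta\}
\]
has inradius at most $16$ and width at most $16N$. After a horizontal rigid motion, we thus have
\begin{equation}\label{chords}
h\le2\,(1+\eta)\ \mbox{ on }G,\qquad h\le2\,(1-\eta)\ \mbox{ on }G\cap\{|y_1|\ge8N\}.
\end{equation}
We set
\[
\Sigma'=\{y\in\R^n\,:\,|y_1|<8N+1\},\qquad\Sigma=\Sigma'\times\R.
\]
Let $u\ge0$ be an extremal for $\lambda_{2,q}(\Omega^*)$, with unit $L^q$ norm. We claim that
\begin{equation}\label{energy}
\int_{\R^N}|\nabla_yu|^2\,dx=o(\Lambda),\qquad\int_\Sigma|\partial_tu|^2\,dx=o(\Lambda),\qquad\int_{\R^N\setminus\Sigma}|\partial_tu|^2\,dx=(1+o(1))\,\Lambda.
\end{equation}
We will use Lemma \ref{lm:fibers} three times, always on $\Omega^*$ and with $\ell=1+\eta\to1$. With $E=G$, by \eqref{apriori} it gives
\[
\int_{\R^N}|\partial_tu|^2\,dx\ge(1-o(1))\,\Lambda.
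\]
Comparing with \eqref{upper}, we get the first relation in \eqref{energy}.

Next we show that
\begin{equation}\label{mass}
\int_\Sigma u^q\,dx=o(1).
\end{equation}
For $q<2$, this follows from \eqref{upper} and Lemma \ref{lm:fibers} with $E=G\cap\Sigma'$, because
\[
|G\cap\Sigma'|\le C\,D^{n-1}=o(|B'_{D/2}|).
\]
For $q=2$, we use that on almost every line parallel to the $y_1$ axis we have $\sup u^2\le\int_\R|u\,\partial_{y_1}u|\,dy_1$. By the Cauchy--Schwarz inequality,
\[
\int_\Sigma u^2\,dx\le2\,(8N+1)\,\|\nabla_yu\|_{L^2(\R^N)}.
\]
The right-hand side tends to zero, since in this case $\Lambda$ is a constant.

Finally, by \eqref{mass}, \eqref{apriori} and Lemma \ref{lm:fibers} with $E=G\setminus\Sigma'$, we have
\[
\int_{\R^N\setminus\Sigma}|\partial_tu|^2\,dx\ge(1-o(1))\,\Lambda.
\]
Together with \eqref{upper}, this proves the other two relations in \eqref{energy}.
\vskip.2cm\noindent
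{\bf 3. Deformation into a slab.} We define a Lipschitz function on $\R^n$ by
\[
\kappa(y)=\left\{\begin{array}{ll}
1+\eta,&\mbox{ if }|y_1|\le8N,\\
1+\eta-2\eta\,(|y_1|-8N),&\mbox{ if }8N<|y_1|<8N+1,\\
1-\eta,&\mbox{ if }|y_1|\ge8N+1.
\end{array}\right.
\]
We have $|\nabla\kappa|\le2\eta$ and, by \eqref{chords}, $h\le2\kappa$ on $G$. We then set
\[
v(y,s)=\kappa(y)^\frac1q\,u\big(y,\kappa(y)\,s\big),\qquad
\widetilde\Omega=\left\{(y,s)\,:\,y\in G,\ |s|<\frac{h(y)}{2\,\kappa(y)}\right\}\subset\R^n\times(-1,1).
\]
The map $(y,s)\mapsto(y,\kappa(y)\,s)$ is bi-Lipschitz from $\widetilde\Omega$ onto $\Omega^*$, so $v\in H^1_0(\widetilde\Omega)$. The change of variable $t=\kappa(y)\,s$ shows that $\|v\|_{L^q(\R^N)}=1$ and
\begin{equation}\label{change}
\int_{\R^N}|\nabla v|^2\,dx=\int_{\R^N}\kappa^{\frac2q+1}\,|\partial_tu|^2\,dx
+\int_{\R^N}\kappa^{\frac2q-1}\left|\nabla_yu+\left(t\,\partial_tu+\frac uq\right)\frac{\nabla\kappa}{\kappa}\right|^2dx.
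\end{equation}
In the first integral, the weight is at most $1+C\eta$ on $\Sigma$, and at most $1-\eta$ outside $\Sigma$. By \eqref{energy}, this integral does not exceed
\[
\int_{\R^N}|\partial_tu|^2\,dx-\eta\,\Lambda+o(\eta\,\Lambda).
\]
For the second one, we observe that $|t|\le3/2$ on $\Omega^*$. The Poincar\'e inequality on vertical lines and \eqref{upper} give
\[
\left\|t\,\partial_tu+\frac uq\right\|_{L^2(\R^N)}\le C\,\|\partial_tu\|_{L^2(\R^N)}\le C\sqrt\Lambda.
\]
Since $0\le2/q-1\le1$, the second integral in \eqref{change} is at most
\[
(1+\eta)\left(\|\nabla_yu\|_{L^2(\R^N)}+C\,\eta\,\sqrt\Lambda\right)^2=\int_{\R^N}|\nabla_yu|^2\,dx+o(\eta\,\Lambda).
\]
Here we used the first relation in \eqref{energy} and the fact that $\eta\to0$. We add the two estimates and recall \eqref{upper}. For large $i$, we obtain
\begin{equation}\label{gain}
\lambda_{2,q}(\widetilde\Omega)\le\lambda_{2,q}(\Omega^*)-(1-o(1))\,\eta\,\Lambda\le\left(1-\frac\eta2\right)\lambda_{2,q}(S_{1,D}).
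\end{equation}
\vskip.2cm\noindent
{\bf 4. The new diameter.} Let $(y,s)$ and $(y',s')$ be two points of $\widetilde\Omega$. Then $(y,\kappa(y)\,|s|)$ and $(y',-\kappa(y')\,|s'|)$ belong to $\Omega^*$, whose diameter is at most $D$. Hence
\[
|y-y'|^2+(1-\eta)^2\,(|s|+|s'|)^2\le D^2.
\]
As $|s|+|s'|\le2$, we deduce that the diameter of $\widetilde\Omega$ is at most
\[
\widetilde D=\sqrt{D^2+8\eta}.
\]
The convex hull of $\widetilde\Omega$ is open, has the same diameter and is contained in $\R^n\times(-1,1)$. We apply Lemma \ref{lm:slab} to it, and then use \eqref{scaling} and the inclusion $S_{1,\widetilde D}\subset(\widetilde D/D)\,S_{1,D}$. This gives
\[
\lambda_{2,q}(\widetilde\Omega)\ge\lambda_{2,q}(S_{1,\widetilde D})\ge\left(1+\frac{8\eta}{D^2}\right)^{-\frac\gamma2}\lambda_{2,q}(S_{1,D})\ge\left(1-\frac{4\,\gamma\,\eta}{D^2}\right)\lambda_{2,q}(S_{1,D}).
\]
Since $\eta>0$, this contradicts \eqref{gain} as soon as $D^2>8\gamma$.
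\end{proof}

\begin{remark}[Circumradius]
The circumradius $\varrho_\Omega$ satisfies $\varrho_\Omega\le D_\Omega\le2\varrho_\Omega$. Therefore, if $\varrho_\Omega\ge K\,R_\Omega$, Theorem \ref{thm:shape} gives
\[
\lambda_{2,q}(\Omega)\ge\lambda_{2,q}(S_{R_\Omega,D_\Omega})\ge\lambda_{2,q}(S_{R_\Omega,2\varrho_\Omega}).
\]
In this range, slices are thus optimal for given inradius and circumradius, too.
\end{remark}

\section{Further estimates}\label{sec:further}

Through \eqref{sections}, every lower bound for the principal frequency in dimension $N-1$ produces a remainder term for \eqref{HP} in dimension $N$. We give two more examples, both with optimal constants. The first one involves the perimeter $P(\Omega)$.

\begin{proposition}[Perimeter]
For every open bounded convex set $\Omega\subset\R^N$, we have
\[
\lambda(\Omega)\ge\frac{\pi^2}{4\,R_\Omega^2}+j^2\left(\frac{2\,\omega_{N-1}}{P(\Omega)}\right)^\frac{2}{N-1}.
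\]
The constant in the last term is optimal.
\end{proposition}
\begin{proof}
Let $H$ be a hyperplane meeting $\Omega$. It divides $\partial\Omega$ into two parts, and the orthogonal projection of each part on $H$ covers $\Omega\cap H$. Thus $|\Omega\cap H|\le P(\Omega)/2$, and the inequality follows from \eqref{sections} and \eqref{FK}. The cylinders \eqref{cylinders} show the optimality, since $P(Z_L)\sim2\,\omega_n\,L^n$ as $L\to+\infty$.
\end{proof}

The second one is obtained by iteration. For $1\le k\le N$, let $r_k(\Omega)$ be the supremum of the radii of the $k$-dimensional Euclidean balls contained in $\Omega$. These are the {\it successive inner radii} of $\Omega$. They range from $r_1(\Omega)=D_\Omega/2$ down to $r_N(\Omega)=R_\Omega$, so that \eqref{HP} retains just the last term of the following sum.

\begin{proposition}[Successive inner radii]
For every open bounded convex set $\Omega\subset\R^N$, we have
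\begin{equation}\label{radii}
\lambda(\Omega)\ge\sum_{k=1}^N\frac{\pi^2}{4\,r_k(\Omega)^2}.
\end{equation}
The inequality becomes false if any one of the $N$ coefficients is increased.
\end{proposition}
\begin{proof}
In dimension one, \eqref{radii} is an identity. Suppose that it holds in dimension $N-1$. For every hyperplane $H$ meeting $\Omega$ and every $k\le N-1$, we have $r_k(\Omega\cap H)\le r_k(\Omega)$. Thus
\[
\mu_e(\Omega)\ge\sum_{k=1}^{N-1}\frac{\pi^2}{4\,r_k(\Omega)^2}\qquad\mbox{ for every }e,
\]
and \eqref{radii} follows from \eqref{sections}.

For the second statement, we take $0<\varepsilon<1$ and the box
\[
Q_\varepsilon=\prod_{k=1}^N(-a_k,a_k),\qquad\mbox{ where }a_1=1\mbox{ and }a_{k+1}=\varepsilon\,a_k^2.
\]
Every $k$-dimensional ball has a diameter orthogonal to the first $k-1$ coordinate axes. Therefore
\[
a_k^2\le r_k(Q_\varepsilon)^2\le a_k^2+\dots+a_N^2\le a_k^2+N\,\varepsilon^2a_k^4,
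\]
which gives
\[
0\le\frac1{a_k^2}-\frac1{r_k(Q_\varepsilon)^2}\le N\,\varepsilon^2.
\]
Since $\lambda(Q_\varepsilon)=\sum_k\pi^2/(4a_k^2)$, the difference between the two sides of \eqref{radii} vanishes as $\varepsilon\to0$. On the other hand, each term of the sum is at least $\pi^2/(4N)$. Hence no coefficient can be increased.
\end{proof}

\appendix

\section{Two auxiliary results}\label{sec:appendix}

The first lemma is the core of the proof of Theorem \ref{thm:sections}. It says that the sine has the smallest mean among all positive subsolutions.

\begin{lemma}\label{lm:mean}
Let $\ell,k>0$. Let $f\in H^1_0((0,\ell))$ be positive in $(0,\ell)$, and suppose that $f''+k^2f\ge0$ in the sense of distributions. Then
\[
\int_0^\ell t\,f(t)^2\,dt\ge\frac{\pi}{2k}\int_0^\ell f(t)^2\,dt.
\]
Equality holds if and only if $\ell=\pi/k$ and $f$ is a multiple of $\sin(kt)$.
\end{lemma}
\begin{proof}
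We set $T=\pi/(2k)$. By density, the differential inequality can be tested with $f$ itself. This gives $\int_0^\ell|f'|^2\,dt\le k^2\int_0^\ell f^2\,dt$, and the Poincar\'e inequality on $(0,\ell)$ implies that $\ell\ge2T$.

On the interval $(0,2T)$ we consider
\[
g(t)=\frac{f(t)}{\sin(kt)},\qquad W(t)=\sin^2(kt)\,g'(t)=f'(t)\,\sin(kt)-k\,f(t)\,\cos(kt).
\]
In the sense of distributions, $W'=(f''+k^2f)\,\sin(kt)\ge0$. Thus we can identify $W$ with a non-decreasing function. Suppose that $W(t_0)<0$ for some $t_0$. Since $f(t)\to0$ as $t\to0$, for almost every sufficiently small $t$ we would have
\[
f'(t)\,\sin(kt)\le W(t_0)+k\,f(t)\le\frac{W(t_0)}{2},\qquad\mbox{ and so }\qquad|f'(t)|\ge\frac{|W(t_0)|}{2\,k\,t}.
\]
This is impossible, because $f'$ is square integrable. Hence $W\ge0$, and the positive function $g$ is non-decreasing.

We now pair the points $T+s$ and $T-s$, at which the sine takes the same value $\cos(ks)$. We get
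\[
\int_0^\ell(t-T)\,f(t)^2\,dt=\int_0^Ts\,\cos^2(ks)\,\Big(g(T+s)^2-g(T-s)^2\Big)\,ds+\int_{2T}^\ell(t-T)\,f(t)^2\,dt.
\]
Both terms on the right are non-negative. The first one vanishes exactly when $g$ is constant, and the second one exactly when $\ell=2T$.
\end{proof}

The second lemma was used in the proof of Theorem \ref{thm:shape}.

\begin{lemma}\label{lm:asymptotics}
For $1\le q\le2$, we have
\[
\limsup_{D\to+\infty}\,|B'_{D/2}|^\frac{2-q}{q}\,\lambda_{2,q}(S_{1,D})\le c_q.
\]
\end{lemma}
\begin{proof}
Let $\varphi\in H^1_0((-1,1))$ be an extremal for $c_q$, with unit $L^q$ norm, and let $\zeta\in C^\infty_0(B'_1)\setminus\{0\}$. The slice $S_{1,D}$ contains the cylinder $B'_r\times(-1,1)$ with $r=\sqrt{D^2/4-1}$. Thus $\zeta(2y/D)\,\varphi(t)$ belongs to $H^1_0(S_{1,D})$ for large $D$. Using it as a trial function, we find
\[
\lambda_{2,q}(S_{1,D})\le\left(\frac D2\right)^{-n\,\frac{2-q}{q}}\,\frac{c_q\,\|\zeta\|_{L^2}^2+4\,D^{-2}\,\|\varphi\|_{L^2}^2\,\|\nabla\zeta\|_{L^2}^2}{\|\zeta\|_{L^q}^2}.
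\]
Hence the upper limit in the statement is at most
\[
c_q\,\omega_n^\frac{2-q}{q}\,\frac{\|\zeta\|_{L^2}^2}{\|\zeta\|_{L^q}^2}.
\]
The conclusion follows by letting $\zeta$ converge to $1$ in $L^2(B'_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} V. Amato, N. Gavitone, R. Sannipoli, On the optimal sets in P\'olya and Makai type inequalities, arXiv:2410.06858.

\bibitem{AC} B. Andrews, J. Clutterbuck, Proof of the fundamental gap conjecture, J. Amer. Math. Soc. {\bf 24} (2011), 899--916.

\bibitem{Ba} A. Baernstein II, {\it Symmetrization in Analysis}, Cambridge University Press, Cambridge, 2019.

\bibitem{BM} L. Brasco, D. Mazzoleni, On principal frequencies, volume and inradius in convex sets, arXiv:1911.08256.

\bibitem{Ca} T. Carleman, Sur une in\'egalit\'e diff\'erentielle dans la th\'eorie des fonctions analytiques, C. R. Acad. Sci. Paris {\bf 196} (1933), 995--997.

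\bibitem{DP} F. Della Pietra, Maximization of the efficiency of the first Dirichlet eigenfunction and improved eigenvalue inequalities, arXiv:2604.22410.

\bibitem{DHP} A. Delyon, A. Henrot, Y. Privat, The missing $(A,D,r)$ diagram, arXiv:2005.05749.

\bibitem{He} J. Hersch, Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum, Z. Angew. Math. Phys. {\bf 11} (1960), 387--413.

\bibitem{Ka} R. Kajikiya, A priori estimate for the first eigenvalue of the $p$-Laplacian, Differential Integral Equations {\bf 28} (2015), 1011--1028.

\bibitem{MH} P. J. M\'endez-Hern\'andez, Brascamp--Lieb--Luttinger inequalities for convex domains of finite inradius, Duke Math. J. {\bf 113} (2002), 93--131.

\bibitem{PS} L. E. Payne, I. Stakgold, On the mean value of the fundamental mode in the fixed membrane problem, Applicable Anal. {\bf 3} (1973), 295--306.

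\bibitem{Pr} M. H. Protter, A lower bound for the fundamental frequency of a convex region, Proc. Amer. Math. Soc. {\bf 81} (1981), 65--70.

\bibitem{Sc} R. Schneider, {\it Convex Bodies: the Brunn--Minkowski Theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{St} P. Steinhagen, \"Uber die gr\"o\ss te Kugel in einer konvexen Punktmenge, Abh. Math. Sem. Univ. Hamburg {\bf 1} (1922), 15--26.

\end{thebibliography}

\end{document}
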